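\documentclass[10pt]{amsart}
\usepackage{amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ke}{\varepsilon}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
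\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Cosection localization and $p$-fields by cancellation]{Cosection localization and $p$-fields by cancellation of a top Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Oh identified the cosection localized Gysin map with a localized Chern character of a 2-periodic Koszul complex. They deduced that adding $p$-fields changes the virtual class of a moduli space of $\ke$-stable quasimaps only by a sign. We give short proofs of both theorems in their original generality. Both come from one formula, which is proved by cancelling a top Chern class. For the second theorem we also construct a global chart in which the required relation between section and cosection is the chain rule.
\end{abstract}

\keywords{2-periodic complexes, localized Chern characters, cosection localization, virtual classes, $p$-fields}

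\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main Results}
Let $M$ be a Deligne--Mumford stack of finite type over a field $\mathbf k$, let $F$ be a vector bundle on $M$, and let $\sigma: F\to\cO_M$ be a cosection. Write $w_\sigma$ for $\sigma$ viewed as a function on the total space of $F$, and $t_F$ for the tautological section. Two constructions take cycles on the zero locus $Z(w_\sigma)\subset F$ to cycles on $Z(\sigma)\subset M$. One is the localized Gysin map $0^!_{F,\sigma}$ of Kiem and Li \cite{KL}. The other is the localized Chern character, in the sense of Polishchuk and Vaintrob \cite{PV}, of the 2-periodic Koszul complex $\{\sigma,t_F\}$. Extending a result of Chang, Li, and Li \cite[Proposition 5.10]{CLL}, Kim and Oh showed that the two differ by a Todd class.

\begin{Thm}[{\cite[Theorem 1.1]{KO}}]\label{Thm1}
In $A^*(Z(\sigma)\to Z(w_\sigma))_\QQ$,
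\[ 0^!_{F,\sigma}=\td F|_{Z(\sigma)}\cdot\ch^{Z(w_\sigma)}_{Z(\sigma)}(\{\sigma,t_F\}). \]
\end{Thm}

Their second theorem concerns a geometric gauged linear sigma model $(V_1\oplus V_2,G,w)$; see \S\ref{two}. Such a model gives a vector bundle $\mathsf E$ on $V_1/\!\!/G$ and a function $\underline w$ on $\mathsf E$, whose critical locus $Z(d\underline w)$ is a smooth substack of $V_1/\!\!/G$. One can count $\ke$-stable quasimaps to $Z(d\underline w)$, or $\ke$-stable quasimaps to $V_1/\!\!/G$ with $p$-fields. Chang and Li \cite{CL} compared the resulting numbers for stable maps to the quintic threefold. The general statement is the following.

\begin{Thm}[{\cite[Theorem 1.2]{KO}}]\label{Thm2}
For every geometric gauged linear sigma model, all $g,k,d$, and all $\ke\in\QQ_{>0}$,
\[ [Q^\ke_{g,k}(Z(d\underline w),d)]^\vir=(-1)^{\chi(\cV_2^\vee)}\,[LGQ^\ke_{g,k}(\mathsf E,d)']^\vir_{dw} \]
in $A_*(Q^\ke_{g,k}(Z(d\underline w),d))_\QQ$. Here $\chi(\cV_2^\vee)$ is the rank of the complex $\RR\pi_*\cV_2^\vee$.
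\end{Thm}

We derive both theorems from Proposition \ref{key}, which equates the localized Chern character of certain Koszul complexes with an ordinary localized top Chern class. Its proof involves no computation with the complex. The two sides agree, for a formal reason, after multiplication by a top Chern class. After a twist by $\cO_{\PP^n}(1)$ that class is, up to sign, a monic polynomial in the hyperplane class, and so it can be cancelled. This replaces the splitting deformation, the duality of Koszul complexes, and the Koszul--Thom product formula used in \cite{KO}.

To apply the proposition to Theorem \ref{Thm2}, we need the cosection to extend to a smooth ambient stack and to annihilate the defining section there. In \cite{KO} such an extension is found only locally. We obtain a global one, over an affine bundle, by resolving the structure sheaf of the universal curve with a polynomial algebra. The theorem is then the three-line computation of \S\ref{end}. We do not degenerate the target or the moduli spaces, and we use no virtual localization formula, square root Euler class, or derived geometry. Remark \ref{others} discusses the other known proofs.

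\subsection{Acknowledgment of sources}
The closest earlier argument is that of Oh and Thomas \cite[\S3]{OT2}. Assuming that a global chart exists, they explain Theorem \ref{Thm2} as a change of maximal isotropic subbundle in the square root Euler class of \cite{OT1}. The shape of our chart and the regrouping of its four components are as in their work, and the bundle $K$ already appears in \cite{KO}. Proposition \ref{key} is a counterpart of \cite[Lemma 3.5]{OT1} for Koszul complexes. What we add is its proof by cancellation, and the construction of the global chart.

Cancelling an Euler class in a universal situation is the classical way to find the Chern character of a Thom class in topology \cite{AS}. Our twist is the usual approximation to equivariant Chow groups \cite{EG}, and the relation we cancel from is of the same kind as \cite[Proposition 4.1]{PV}. The algebra in \S\ref{res} comes from Jouanolou's trick; in degree one it gives the resolution of $\cV_1$ used in \cite{KO}. A different multiplicative resolution, of Thom--Sullivan type, was used for gauged linear sigma models by Favero and Kim \cite{FK}.

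\subsection{Conventions}
DM stacks are of finite type over $\mathbf k$, and Chow groups have rational coefficients. We use the intersection theory of \cite{Ful}, extended to stacks in \cite{Vis,Kr}. In particular, a bivariant class commutes with proper pushforward, flat pullback and refined Gysin maps. Pullbacks of bundles and sections are usually left out of the notation. Ranks and dimensions are taken on each connected component.

For a section $v$ of a vector bundle $N$ on $Y$, we write $e(N,v)\in A^*(Z(v)\to Y)$ for the localized top Chern class. It is the pullback, along $v:Y\to\tot N$, of the Gysin class $0^!_N$ of the zero section. It is multiplicative in direct sums \cite[Theorem 6.5]{Ful}.

\section{Koszul Complexes and Localized Top Chern Classes}

This section records the two formal properties of localized Chern characters that we need. From them we prove the cancellation principle, and then Theorem \ref{Thm1}.

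\subsection{Definitions}
Let $i:X\to Y$ be a closed immersion of DM stacks. A 2-periodic complex $E^\bullet=(E^+\rightleftarrows E^-)$ of vector bundles on $Y$ is \emph{strictly exact off $X$} if, on $Y-X$, it is exact and the images of the differentials are subbundles. For such a complex, the graph construction of \cite[\S2.2]{PV} gives a bivariant class $\ch^Y_X(E^\bullet)\in A^*(X\to Y)$. Its formation commutes with base change, and
\begin{equation}\label{push} i_*\ch^Y_X(E^\bullet)=\ch(E^+)-\ch(E^-); \end{equation}
see \cite[Proposition 2.3 (i), (iii)]{PV}. Equation \eqref{push} expresses the rational equivalence between the fibers at $0$ and $\infty$ of the family of graphs. As in \cite{KO}, the construction is understood on DM stacks over $\mathbf k$.

Let $E$ be a vector bundle on $Y$, and let $\alpha\in H^0(E^\vee)$ and $\beta\in H^0(E)$ satisfy $\langle\alpha,\beta\rangle=0$. The \emph{Koszul complex} $\{\alpha,\beta\}$ is $\bigwedge^\bullet E^\vee$, graded by parity, with differential $d=\alpha\wedge+\iota_\beta$. It is strictly exact off $X=Z(\alpha,\beta):=Z(\alpha)\cap Z(\beta)$. Indeed, locally on $Y-X$ there is either $\xi$ with $\langle\xi,\beta\rangle=1$ or $\eta$ with $\langle\alpha,\eta\rangle=1$. Then $H=\xi\wedge$ or $H=\iota_\eta$ satisfies $dH+Hd=1$, so $dH$ is a projector onto $\Ker d=\operatorname{Im}d$. Put
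\[ c(E;\alpha,\beta):=\td E|_X\cdot\ch^Y_X(\{\alpha,\beta\}). \]
We shall use only the following two properties.
\begin{enumerate}
\item[(A)] $c(E;\alpha,\beta)$ is a bivariant class for $i:Z(\alpha,\beta)\to Y$, and its formation commutes with base change.
\item[(B)] $i_*c(E;\alpha,\beta)=c_{\rm top}(E)$.
\end{enumerate}
Property (B) is \eqref{push} together with the identity $\sum_j(-1)^j\ch(\bigwedge^jE^\vee)=c_{\rm top}(E)\td(E)^{-1}$ of \cite[Example 3.2.5]{Ful}.

\subsection{Tautological Koszul complex}
The right side of Theorem \ref{Thm1} is the class $c(F;\sigma,t_F)$ on $Z(w_\sigma)$. The usual specialization argument, also employed in \cite{PV,KO}, reduces every Koszul complex to one of this form.

\begin{Lemma}\label{sp}
Let $Y$ be pure-dimensional, and put $F=E|_{Z(\beta)}$ and $\sigma=\alpha|_{Z(\beta)}$. Then the normal cone $C_{Z(\beta)}Y\subset F$ lies in $Z(w_\sigma)$, and
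\[ c(E;\alpha,\beta)\cap[Y]=c(F;\sigma,t_F)\cap[C_{Z(\beta)}Y]. \]
\end{Lemma}

\begin{proof}
Let $\mathcal D\to\mathbb A^1$ be the deformation of $Y$ to $C_{Z(\beta)}Y$, with parameter $\lambda$. The section $\beta/\lambda$ of $E$ extends over $\mathcal D$. Its zero locus is $Z(\beta)\times\mathbb A^1$, and it restricts to $\beta$ at $\lambda=1$ and to $t_F$ at $\lambda=0$. Since $\lambda$ is not a zero divisor, $\langle\alpha,\beta/\lambda\rangle=0$. This gives the inclusion. By (A), the two sides of the formula are the Gysin restrictions at $\lambda=1$ and $\lambda=0$ of
\[ c(E;\alpha,\beta/\lambda)\cap[\mathcal D]\in A_*(Z(\alpha,\beta)\times\mathbb A^1). \]
Hence they are equal.
\end{proof}

\subsection{Cancellation Principle}
Let $A$ and $B$ be vector bundles on a DM stack $Y$. Let $K\subset B\oplus A$ be a subbundle, and let $K^\perp\subset B^\vee\oplus A^\vee$ be its annihilator. Given sections
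\[ \kappa=(b,a)\in H^0(K),\qquad \kappa'=(b',a')\in H^0(K^\perp), \]
we regroup their components by setting
\begin{equation}\label{regroup} E=B\oplus A^\vee,\qquad \beta=(b,a'),\qquad \alpha=(b',a). \end{equation}
Then $\langle\alpha,\beta\rangle=\langle\kappa',\kappa\rangle=0$ and $Z(\alpha,\beta)=Z(\kappa,\kappa')$.

\begin{Prop}\label{key}
In $A^*(Z(\alpha,\beta)\to Y)$,
\[ c(E;\alpha,\beta)=(-1)^{\rank A+\rank K^\perp}\,e\big(K\oplus K^\perp,(\kappa,\kappa')\big). \]
\end{Prop}

\begin{proof}
The hypotheses are stable under base change, so it suffices to compare the two sides on a class $\gamma\in A_*(Y)$. Write $s$ for the sign, $N=K\oplus K^\perp$, and $r=\rank N=\rank E$. Since $K^\perp$ is dual to $(B\oplus A)/K$, the Whitney formula gives $c_r(E)=s\,c_r(N)$.

Let $q:\tot N\to Y$ be the projection. Regrouping the tautological section of $N$ as in \eqref{regroup} gives a pair on $\tot N$ which vanishes exactly on the zero section $0:Y\to\tot N$. Let $\mathbf c\in A^*(Y\to\tot N)$ be the class $c$ of this pair. We claim that
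\[ \delta:=\mathbf c\cap q^*\gamma-s\gamma\ \in A_*(Y) \]
is zero. By the self-intersection formula and (B),
\begin{equation}\label{kill}
c_r(N)\cap\delta=0^!_N\,0_*(\mathbf c\cap q^*\gamma)-s\,c_r(N)\cap\gamma=\big(c_r(E)-s\,c_r(N)\big)\cap\gamma=0.
\end{equation}

Now repeat the construction on $Y\times\PP^n$, where $n=\dim Y+r$, with the subbundle $K(1)\subset B(1)\oplus A(1)$ and the class $\gamma\times[\PP^n]$. This is possible because $\delta$ does not involve $\kappa$ or $\kappa'$. We get a class $\tilde\delta$, whose Gysin restriction to $Y\times\{\mathrm{pt}\}$ is $\delta$ by (A). By \eqref{kill}, every homogeneous part of $\tilde\delta$ is killed by
\begin{equation}\label{monic}
c_r\big(K(1)\oplus K^\perp(-1)\big)=\pm h^r+(\text{terms of lower degree in }h),
\end{equation}
where $h=c_1(\cO(1))$. For $j\ge0$, the part of $\tilde\delta$ of dimension $j+n$ has a unique expression
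\[ \sum_{l=0}^n x_l\times[\PP^{n-l}],\qquad x_l\in A_{j+l}(Y), \]
and $x_0$ is the part of $\delta$ of dimension $j$. Suppose that some $x_l$ is nonzero, and take the largest such $l$. Then $l\le\dim Y$, so $l+r\le n$. After multiplication by \eqref{monic}, the coefficient of $[\PP^{n-l-r}]$ is $\pm x_l\neq0$, a contradiction. Thus $\delta=0$, that is, $\mathbf c\cap q^*\gamma=s\,0^!_Nq^*\gamma$.

Finally, $v=(\kappa,\kappa'):Y\to\tot N$ is a regular immersion with $v^!q^*\gamma=\gamma$. The classes $\mathbf c$ and $0^!_N$ commute with $v^!$, and their pullbacks along $v$ are $c(E;\alpha,\beta)$ and $e(N,v)$. Therefore
\[ c(E;\alpha,\beta)\cap\gamma=v^!(\mathbf c\cap q^*\gamma)=s\,v^!(0^!_Nq^*\gamma)=s\,e(N,v)\cap\gamma. \qedhere \]
\end{proof}

\subsection{Cosection Localization}
We recall the definition of $0^!_{F,\sigma}:A_*(Z(w_\sigma))\to A_*(Z(\sigma))$ from \cite[\S2]{KL}. Let $W\subset Z(w_\sigma)$ be an integral closed substack.
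\begin{enumerate}
\item[(i)] If $W\subset F|_{Z(\sigma)}$, then $0^!_{F,\sigma}[W]=0^!_{F|_{Z(\sigma)}}[W]$.
\item[(ii)] Otherwise, let $\nu:M'\to M$ be the blow-up along $Z(\sigma)$, with exceptional divisor $D$. Let $K$ be the kernel of the surjection $\nu^*F\to\cO(-D)$ induced by $\sigma$. The proper transform $W'$ of $W$ lies in $K$, and $0^!_{F,\sigma}[W]=-\nu_*(D\cdot0^!_K[W'])$.
\end{enumerate}
Like any refined Gysin map, it acts on a stack $Y$ over $Z(w_\sigma)$ by specialization. For integral $Y$ and $\beta=t_F|_Y$, one applies the map just defined, over $Z(\beta)$, to $[C_{Z(\beta)}Y]$.

\begin{proof}[Proof of Theorem \ref{Thm1}]
We use Proposition \ref{key} with $A=0$ and $B=F$.

In case (i), work on $\tot F|_{Z(\sigma)}$ and take $K=F$. We get $c(F;\sigma,t_F)\cap[W]=0^!_{F|_{Z(\sigma)}}[W]$.

In case (ii), work on $\tot K$. Here $\kappa=t_K$, $K^\perp=\cO(D)$, and $\kappa'=\sigma$ is the canonical section of $\cO(D)$. We get $c(F;\sigma,t_F)\cap[W']=-D\cdot0^!_K[W']$. Push this forward along the proper map $\tot K\to Z(w_\sigma)$, which sends $[W']$ to $[W]$.

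So the two maps $A_*(Z(w_\sigma))\to A_*(Z(\sigma))$ agree, for every $(M,F,\sigma)$. In the situation of Lemma \ref{sp} it follows that
\begin{equation}\label{refined}
0^!_{E|_{Z(\beta)},\,\alpha|_{Z(\beta)}}[C_{Z(\beta)}Y]=c(E;\alpha,\beta)\cap[Y].
\end{equation}
For integral stacks $Y$ over $Z(w_\sigma)$, this is the equality of bivariant classes.
\end{proof}

\begin{Rmk}
The proof shows more: any rule $(E,\alpha,\beta)\mapsto c(E;\alpha,\beta)$ with properties (A) and (B) is the cosection localization.
\end{Rmk}

\section{Comparison of virtual classes}

We now put both moduli spaces of Theorem \ref{Thm2} into one chart of the form \eqref{regroup}. From here on $\mathbf k=\CC$.

\subsection{The two classes}\label{two}
A geometric gauged linear sigma model consists of representations $V_1,V_2$ of a reductive group $G$, a character $\theta$ with $V_1^{ss}(\theta)=V_1^s(\theta)$, and an element $w\in(\Sym^{\ge1}V_1^\vee\ot V_2^\vee)^G$. We view $w$ as an equivariant polynomial map
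\[ f:V_1\to V_3:=V_2^\vee, \]
and write $f'$ for its Jacobian. On $\mathsf E=[(V_1^{ss}\times V_2)/G]$ it defines the function $\underline w(x,p)=\langle p,f(x)\rangle$. The critical locus $Z(d\underline w)$ is required to lie in the zero section. Equivalently,
\begin{equation}\label{smooth} f'(x)\text{ is surjective for all }x\in V_1^{ss}\text{ with }f(x)=0. \end{equation}
Then $X:=Z(d\underline w)=[(Z(f)\cap V_1^{ss})/G]$ is smooth, of codimension $\dim V_2$ in $V_1/\!\!/G=[V_1^{ss}/G]$.

\subsubsection{Quasimaps}
The following definitions and facts are from \cite{CKM,CCK}. Let $\fB$ be the smooth algebraic stack of $k$-pointed prestable orbi-curves of genus $g$ with a representable map of degree $d$ to $BG$. Let $\pi:\fC\to\fB$ be the universal curve, $\cP$ the universal $G$-bundle, and $\cV_i=\cP\times_GV_i$.

The moduli space $Q_{V_1}:=Q^\ke_{g,k}(V_1/\!\!/G,d)$ is a DM stack of finite type, open in the stack of sections $u$ of $\cV_1$ over $\fB$. We need two parts of the stability condition: $u$ takes semistable values outside a finite set, and $\omega^{\log}\ot(\cP\times_G\CC_\theta)^{\ke}$ is ample. The moduli space $Q_X:=Q^\ke_{g,k}(X,d)$ is the closed substack $f(u)=0$ of $Q_{V_1}$. Its virtual class is defined by a perfect obstruction theory relative to $\fB$, dual to
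\begin{equation}\label{obX} \Cone\big(\RR\pi_*f'(u):\RR\pi_*\cV_1\to\RR\pi_*\cV_3\big)[-1]. \end{equation}

\subsubsection{Quasimaps with $p$-fields}
The stack $LGQ':=LGQ^\ke_{g,k}(\mathsf E,d)'$ parametrizes points of $Q_{V_1}$ together with a section $p$ of $\cV_2\ot\omega_\fC$; see \cite{CL,FJR,KO}. It is open in the stack of sections of $\cV_1\oplus\cV_2\ot\omega_\fC$. It carries the standard relative obstruction theory of a stack of sections, dual to $\RR\pi_*(\cV_1\oplus\cV_2\ot\omega_\fC)$, and the cosection
\begin{equation}\label{dw} dw|_{(u,p)}(\dot u,\dot p)=\Res\big(p\ot f'(u)\dot u+\dot p\ot f(u)\big). \end{equation}
Here $(\dot u,\dot p)\in\RR^1\pi_*(\cV_1\oplus\cV_2\ot\omega_\fC)$, and $\Res$ is the Serre duality pairing. If a complex of vector bundles $[F^0\to F^1]$ represents $\RR\pi_*(\cV_1\oplus\cV_2\ot\omega_\fC)$, the relative intrinsic normal cone \cite{BF} determines an obstruction cone in $F^1$. The class $[LGQ']^\vir_{dw}$ is the image of this cone under $0^!_{F^1,dw}$. It does not depend on the representative \cite{KL}.

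\subsection{Proof of the comparison}

\begin{Rmk}\label{others}
The method of \cite{CL} is to degenerate the target to a normal cone. The result of \cite{CL} was extended to other targets by Chang and M.-L. Li \cite{ChML}, by Chen, Janda, and Webb \cite{CJW}, and by Picciotto \cite{Pi}. Kim and Oh add auxiliary fields, degenerate the defining section, compare the normal cones in that family, and then deform the Koszul complex on the special fiber. Oh and Thomas \cite{OT2} use the virtual cycle of a $(-2)$-shifted cotangent bundle. As their chart exists only locally, their full proof goes through compatible obstruction theories and an isotropic rational equivalence. Kiem and Park \cite{KP} use a shifted method of Lagrange multipliers and virtual Lagrangian cycles. The last two papers treat general quasi-smooth derived stacks, which we do not consider.
\end{Rmk}

\subsubsection{A multiplicative resolution}\label{res}
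Fix $m\ge\max(1,\deg f)$. By stability, we may replace $\fB$ by a finite type open substack which contains the image of $Q_{V_1}$ and over which the coarse universal curve has a relatively ample line bundle. Let $\cL$ be the pullback to $\fC$ of a high power of it. Then $\pi^*\pi_*\cL\to\cL$ is surjective, and $\cL$, $\cV_1\ot\cL$ and $\cV_3\ot\cL^m$ have no $H^1$ on the fibers of $\pi$. The surjection is a nowhere vanishing section $o$ of $\cW:=(\pi^*\pi_*\cL)^\vee\ot\cL$. Put
\[ \cR:=\Sym\cW/(o-1). \]
Locally $\cR$ is a polynomial algebra over $\cO_\fC$. Let $\partial:\cR\to\Omega_{\cR/\cO_\fC}$ be its de Rham differential, which is $\cO_\fC$-linear. Let $\cR_j\cong\Sym^j\cW$ be the bundle of polynomials of degree $\le j$. Let $\Omega_j\cong\cR_{j-1}\ot(\cW/\cO_\fC)$ be the bundle of 1-forms with coefficients in $\cR_{j-1}$.

In monomial bases $\partial:\cR_j\to\Omega_j$ has a constant matrix, so its image $\partial\cR_j$ is a subbundle. As the characteristic is zero, the sequence
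\begin{equation}\label{dR} 0\to\cO_\fC\to\cR_j\xrightarrow{\ \partial\ }\partial\cR_j\to0 \end{equation}
is exact. Define
\begin{align*}
A_1&=\pi_*(\cV_1\ot\cR_1), & B_1&=\pi_*(\cV_1\ot\partial\cR_1),\\
A_3&=\pi_*(\cV_3\ot\cR_m), & B_3&=\pi_*(\cV_3\ot\partial\cR_m)\ \subset\ \widetilde B_3=\pi_*(\cV_3\ot\Omega_m).
\end{align*}
The bundles $\cR_j$, $\partial\cR_j$ and $\Omega_j$ are quotients of $\cW^{\ot j}$, which on each fiber of $\pi$ is a sum of copies of $\cL^j$. So none of the five bundles being pushed forward has $H^1$ on the fibers, and the five direct images are vector bundles whose formation commutes with base change. In particular $B_3$ is a subbundle of $\widetilde B_3$. By \eqref{dR}, the complex $\partial:A_i\to B_i$ represents $\RR\pi_*\cV_i$ for $i=1,3$.

The retractions $\rho:\widetilde B_3\to B_3$ form an affine bundle over $\fB$. Pullback along an affine bundle is injective on Chow groups \cite[Corollary 2.5.7]{Kr}. Both virtual classes commute with this base change, because relative normal cones and the maps $0^!_F$ and $0^!_{F,\sigma}$ commute with flat pullback (the last by Theorem \ref{Thm1}). We therefore replace $\fB$ by this affine bundle, and all the moduli spaces by their pullbacks. Thus a retraction $\rho$ is given.

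\subsubsection{The chart}
Let $u$ be the tautological section on $\tot A_1$. The locus $\partial u=0$ is the stack of sections of $\cV_1$, and $Q_{V_1}$ is open in it. Since being DM is an open condition, there is an open DM substack $U\subset\tot A_1$ in which $\partial u=0$ cuts out $Q_{V_1}$. The stack $U$ is smooth.

In a local trivialization of $\cP$, the section $u$ is a vector with entries in $\cR_1$, and we may substitute it into $f$ and $f'$. By equivariance, we obtain sections $f(u)$ of $\cV_3\ot\cR_m$ and $f'(u)$ of $\mathcal Hom(\cV_1,\cV_3)\ot\cR_{m-1}$. On $U$ these give a section $f(u)$ of $A_3$ and a map $f'(u):B_1\to\widetilde B_3$. Put
\[ \psi:=\rho\circ f'(u):B_1\to B_3. \]
The chain rule reads $\partial f(u)=f'(u)\,\partial u$. Applying $\rho$, we find
\begin{equation}\label{chain} \partial f(u)=\psi(\partial u)\quad\text{on all of }U. \end{equation}

Over $Q_{V_1}$ the entries of $u$, and hence those of $f'(u)$, lie in $\cO_\fC$. There $f'(u)$ commutes with $\partial$, and so it maps our resolution of $\cV_1$ to our resolution of $\cV_3$. In particular it sends $B_1$ into $B_3$, where $\rho$ is the identity. Hence
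\begin{equation}\label{rep}
(f'(u),\psi):[A_1\to B_1]\to[A_3\to B_3]\ \text{ represents }\RR\pi_*f'(u)\text{ on }Q_{V_1}.
\end{equation}

Let $Y=\tot(B_3^\vee|_U)$, with tautological section $p$. Define
\begin{gather*}
\Psi:=(\psi,-\partial):B_1\oplus A_3\to B_3,\\
\kappa:=(\partial u,f(u)),\qquad \kappa':=\Psi^\vee p=(\psi^\vee p,-\partial^\vee p).
\end{gather*}
Equation \eqref{chain} says that $\Psi\kappa=0$. Regrouping as in \eqref{regroup}, we get on $Y$
\[ E=B_1\oplus A_3^\vee,\qquad \beta=(\partial u,-\partial^\vee p),\qquad \alpha=(\psi^\vee p,f(u)), \]
with $\langle\alpha,\beta\rangle=\langle p,\Psi\kappa\rangle=0$. Let $U^\circ\subset U$ be the open substack where $\Psi$ is surjective, and let $K=\Ker\Psi|_{U^\circ}$.

\subsubsection{The virtual classes in the chart}
It remains to read off the two classes from their definitions.

\begin{Lemma}\label{classes}
The following hold.
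\begin{enumerate}
\item The zero locus of $\kappa$ in $U$ is $Q_X$. It lies in $U^\circ$, and $[Q_X]^\vir=e(K,\kappa)\cap[U^\circ]$.
\item In $Y$ we have $Z(\beta)=LGQ'$ and $Z(\alpha,\beta)=Q_X$, and $[LGQ']^\vir_{dw}=c(E;\alpha,\beta)\cap[Y]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The equations $\partial u=0$ and $f(u)=0$ define $Q_X$. At a point of $Q_X$ with curve $\Sigma$, \eqref{rep} gives
\[ \Coker\Psi=\Coker\big(H^1(\Sigma,\cV_1)\to H^1(\Sigma,\cV_3)\big)=H^1(\Sigma,\Coker f'(u)). \]
By \eqref{smooth} and stability, $\Coker f'(u)$ has finite support. So this group vanishes, and $Q_X\subset U^\circ$.

By \eqref{rep} again, the complex \eqref{obX} is $[A_1\to B_1\oplus A_3\xrightarrow{\Psi}B_3]\simeq[A_1\to K]$. Thus $[Q_X]^\vir=0^!_K[C']$, where $C'\subset K$ is a cone such that $[C'/A_1]$ is the intrinsic normal cone of $Q_X$ over $\fB$. On the other hand, $e(K,\kappa)\cap[U^\circ]=0^!_K[C]$ with $C=C_{Q_X}U$. Since $T_{U/\fB}=A_1$, the quotient $[C/A_1]$ is the same intrinsic normal cone.

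As observed by Siebert \cite{Si}, there is no need to compare the two embeddings in $K$. The fiber product of $C$ and $C'$ over the intrinsic normal cone is an extension of each of them by $A_1$, so their Segre classes are equal \cite[Example 4.1.6]{Ful}. The intersection of a cone in $K$ with the zero section is determined by its dimension, its Segre class and the Chern classes of $K$ \cite[Example 4.1.8]{Ful}. Hence $0^!_K[C']=0^!_K[C]$.

(2) By Grothendieck--Serre duality, the complex $-\partial^\vee:B_3^\vee\to A_3^\vee$ represents $\RR\pi_*(\cV_2\ot\omega_\fC)$, and $\Res$ is induced by the pairings of $B_3^\vee$ with $B_3$ and of $A_3^\vee$ with $A_3$. So $\RR\pi_*(\cV_1\oplus\cV_2\ot\omega_\fC)$ is represented on $\fB$ by
\[ \partial\oplus(-\partial^\vee):A_1\oplus B_3^\vee\to E. \]
The stack $Y$ is open in $\tot(A_1\oplus B_3^\vee)$, and $\beta$ is the image of the tautological section. Hence $Z(\beta)=LGQ'$.

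As for any stack of sections, the standard obstruction theory is that of this zero locus. Indeed, the obstruction to extending a section over a square-zero thickening is its image under the connecting homomorphism. In the complex above, this is computed by lifting the section to $A_1\oplus B_3^\vee$ and evaluating $\beta$. The obstruction cone is therefore $C_{Z(\beta)}Y\subset E$. By \eqref{rep}, the cosection \eqref{dw} lifts to
\[ (b,a')\mapsto\langle p,\psi b\rangle+\langle a',f(u)\rangle \]
on $E|_{Z(\beta)}$, and this is $\alpha$. The formula for $[LGQ']^\vir_{dw}$ now follows from \eqref{refined}.

Lastly, $Z(\alpha,\beta)$ is defined by $\kappa=0$ and $\Psi^\vee p=0$. By (1), this is the copy of $Q_X$ in the zero section $p=0$.
\end{proof}

\subsubsection{Proof of Theorem \ref{Thm2}}\label{end}
The open substack $Y^\circ=\tot(B_3^\vee|_{U^\circ})$ of $Y$ contains $Z(\alpha,\beta)$. By (A), we may compute $c(E;\alpha,\beta)\cap[Y]$ on $Y^\circ$. There $\kappa$ is a section of $K$, and $\Psi^\vee$ is an isomorphism $B_3^\vee\to K^\perp$ taking $p$ to $\kappa'$. Apply Proposition \ref{key} with $B=B_1$ and $A=A_3$. Together with Lemma \ref{classes} and the equality $\chi(\cV_2^\vee)=\rank A_3-\rank B_3$, it gives
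\begin{align*}
[LGQ']^\vir_{dw}&=c(E;\alpha,\beta)\cap[Y^\circ]\\
&=(-1)^{\rank A_3+\rank B_3}\,e(K,\kappa)\cap\big(e(B_3^\vee,p)\cap[Y^\circ]\big)\\
&=(-1)^{\chi(\cV_2^\vee)}\,e(K,\kappa)\cap[U^\circ]=(-1)^{\chi(\cV_2^\vee)}\,[Q_X]^\vir.
\end{align*}
This is the assertion of the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators: III}, Ann. of Math. 87 (1968), 546--604.

\bibitem{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem{CL} H.-L. Chang and J. Li, \emph{Gromov--Witten invariants of stable maps with fields}, Int. Math. Res. Not. (2012), 4163--4217.

\bibitem{CLL} H.-L. Chang, J. Li, and W.-P. Li, \emph{Witten's top Chern class via cosection localization}, Invent. Math. 200 (2015), 1015--1063.

\bibitem{ChML} H.-L. Chang and M.-L. Li, \emph{Invariants of stable quasimaps with fields}, arXiv:1804.05310.

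\bibitem{CJW} Q. Chen, F. Janda, and R. Webb, \emph{Virtual cycles of stable (quasi)-maps with fields}, arXiv:1911.09825.

\bibitem{CCK} D. Cheong, I. Ciocan-Fontanine, and B. Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015), 777--816.

\bibitem{CKM} I. Ciocan-Fontanine, B. Kim, and D. Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014), 17--47.

\bibitem{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem{FJR} H. Fan, T. Jarvis, and Y. Ruan, \emph{A mathematical theory of the gauged linear sigma model}, arXiv:1506.02109.

\bibitem{FK} D. Favero and B. Kim, \emph{General GLSM invariants and their cohomological field theories}, arXiv:2006.12182.

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{KL} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013), 1025--1050.

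\bibitem{KP} Y.-H. Kiem and H. Park, \emph{Cosection localization via shifted symplectic geometry}, arXiv:2504.19542.

\bibitem{KO} B. Kim and J. Oh, \emph{Localized Chern characters for 2-periodic complexes}, Selecta Math. 28 (2022); arXiv:1804.03774.

\bibitem{Kr} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999), 495--536.

\bibitem{OT1} J. Oh and R. P. Thomas, \emph{Counting sheaves on Calabi--Yau 4-folds, I}, arXiv:2009.05542.

\bibitem{OT2} J. Oh and R. P. Thomas, \emph{Quantum Lefschetz without curves}, arXiv:2403.01011.

\bibitem{Pi} R. Picciotto, \emph{Moduli of stable maps with fields}, arXiv:2009.04385.

\bibitem{PV} A. Polishchuk and A. Vaintrob, \emph{Algebraic construction of Witten's top Chern class}, in: Advances in algebraic geometry motivated by physics, Amer. Math. Soc., 2001, 229--249; arXiv:math/0011032.

\bibitem{Si} B. Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in: Frobenius manifolds, Vieweg, 2004, 341--358.

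\bibitem{Vis} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989), 613--670.

\end{thebibliography}

\end{document}
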